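\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\Z}{\mathbb{Z}^{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gt}{\mathcal{G}_{t}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\done}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{A Short Proof of Existence and A Priori Estimates\\ for Euclidean Gibbs States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the three main theorems of Albeverio, Kondratiev, Pasurek and R\"ockner on quantum anharmonic crystals: tempered Euclidean Gibbs measures exist, their moments in H\"older norms are uniformly bounded, and the local specification obeys moment bounds independent of the volume. Their whole class of interactions is covered, including superquadratic growth, infinite range and unbounded order. The proof rests on an inequality which holds for each tempered configuration. It bounds the size of a loop by a fixed weighted sum of one-site excesses, each of which has an exponential moment bounded independently of the boundary condition. Minkowski's inequality then gives the estimates in finite and infinite volume at once.

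\medskip
\noindent MATHEMATICS SUBJECT CLASSIFICATION: Primary 82B10; Secondary 60K35, 60G60

\medskip
\noindent KEY WORDS AND PHRASES: quantum crystals; Euclidean Gibbs measures; many-particle interactions; moment estimates; Neumann series
\end{abstract}

\section{Introduction}

\textbf{I. Background, method and purpose.}\quad
Following [AH-K75], the equilibrium states of a lattice of quantum anharmonic oscillators can be described by Gibbs measures whose spins $\omega_k$, $k\in\Z$, are continuous loops. The spins are unbounded and infinite dimensional, so both the existence of such measures and the finiteness of their moments need proof. For a very general class of many-particle interactions these questions were settled by Main Theorems I--III of [AKPR06], through integration by parts and Lyapunov functionals. The simplest method known to us for results of this kind is that of Kozitsky and Pasurek [KP07]. Our purpose is to prove the theorems of [AKPR06] in full by an argument which needs only the first step of that method.

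Let $u_j$ be a suitable multiple of $\int|\omega_j|^R\,d\tau$, where $R$ is the order of growth of the interaction. The conditional density of $\omega_j$, given the other loops, is at most a constant times $\exp\{-u_j+(Tu)_j\}$. Here $T$ is a nonnegative matrix with row sums at most $\theta<1$. The usual next step is to derive a system of inequalities with the unknown moments on both sides. Such a system is useful only when the moments are known to be finite. One therefore solves it in finite volume and then transfers the result to the Gibbs measures by a limiting procedure.

We look instead at the \emph{excess} $r_j:=(u_j-(Tu)_j)^+$. By the density bound, $r_j$ has a bounded exponential moment whatever the other loops are. The trivial inequality $u\le r+Tu$ can be solved for each tempered configuration, before any integration:
\begin{equation}
u\le r+Tr+T^2r+\cdots. \tag{1.1}
\end{equation}
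No unknown moment occurs on the right. Taking $L^Q$-norms in (1.1) gives the estimates, directly for any tempered Gibbs measure and equally for the kernels of the specification.

\medskip
\noindent\textbf{II. Structure of the paper.}\quad
\textbf{Part I} consists of Sections 2 and 3.

\emph{Section 2:} We describe the model, state Main Theorems I--III, check that all models of [AKPR06] are included, and discuss earlier work.

\emph{Section 3:} We deduce the theorems from one moment bound, Hypothesis $(\mathbf H)$.

\textbf{Part II} consists of \emph{Section 4}. There we prove (1.1) for abstract random sequences and conclude that $(\mathbf H)$ always holds.

Apart from elementary measure theory we use only the classical theorems of Kolmogorov (continuity), Fernique, Arzel\`a--Ascoli, Tychonoff, Tietze and Prokhorov. No result of [AKPR06] or [KP07] is assumed.

\bigskip
\begin{center}{\Large Part I: Gibbs setting}\end{center}

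\section{Models of quantum anharmonic crystals}

\subsection{Assumptions on the interaction}

Fix $\mathfrak m,a,\beta>0$ and $R\ge2$. We write $\Lambda\Subset\Z$ if $\Lambda$ is finite and nonempty. The letter $X$ always denotes a finite subset of $\Z$ with $|X|\ge2$. The system has the formal Hamiltonian
\begin{equation}
\sum_{k\in\Z}\Big(-\frac1{2\mathfrak m}\frac{d^2}{dq_k^2}+\frac{a^2}2q_k^2+V_k(q_k)\Big)+\sum_XW_X(q_X), \tag{2.1}
\end{equation}
where $V_k:\R\to\R$ and $W_X:\R^X\to\R$ are continuous. We assume the following throughout.

\begin{description}
\item[$(\mathbf A_1)$] There are numbers $I_X\ge0$ such that $|W_X(q)|\le I_X\big(1+\sum_{j\in X}|q_j|^R\big)$ for all $q\in\R^X$. We define a symmetric matrix, diagonal included, and its norm by
\[
I_{kj}:=\sum_{X\supseteq\{k,j\}}I_X,\qquad \|I\|:=\sup_k\sum_jI_{kj}.
\]

\item[$(\mathbf A_2)$] We are in one of two cases:

(s)\quad $\sup_k\sum_jI_{kj}(1+|k-j|)^p<\infty$ for every $p\ge0$;

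(e)\quad $\sup_k\sum_jI_{kj}\,e^{\delta_0|k-j|}<\infty$ for some $\delta_0>0$.

\item[$(\mathbf A_3)$] There are $A>2\|I\|$ and $B,q_0>0$ such that, for all $k$,
\[
V_k(q)\ge A|q|^R-B\quad(q\in\R),\qquad V_k(q)\le B\quad(|q|\le q_0).
\]
\end{description}

\subsection{Definition of Euclidean Gibbs measures}

Let $S_\beta$ be the circle of length $\beta$, with distance $\rho$, and let $C_\beta:=C(S_\beta)$ carry the supremum norm $|\cdot|_\infty$. For $x\in C_\beta$ and $0\le\alpha<1/2$ put
\[
h(x):=\int_{S_\beta}|x(\tau)|^R\,d\tau,\qquad
|x|_\alpha:=|x|_\infty+\sup_{\tau\ne\tau'}\frac{|x(\tau)-x(\tau')|}{\rho(\tau,\tau')^\alpha}\in[0,\infty],
\]
and $C^\alpha_\beta:=\{x:|x|_\alpha<\infty\}$. The function $|\cdot|_\alpha$ is lower semicontinuous, and $h(x)\le\beta|x|_\alpha^R$.

Let $\gamma$ be the centered Gaussian measure on $C_\beta$ with covariance $(-\mathfrak m\,d^2/d\tau^2+a^2)^{-1}$. We need two standard facts. For every $\alpha\in[0,1/2)$ there is $\lambda=\lambda(\alpha)>0$ such that
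\begin{equation}
\int e^{\lambda|x|_\alpha^2}\,\gamma(dx)<\infty;\qquad\text{moreover,}\quad\gamma(|x|_\infty\le q_0)>0. \tag{2.2}
\end{equation}
Indeed, $x(\tau)-x(\tau')$ has variance at most $\rho(\tau,\tau')/\mathfrak m$, so $\gamma(C_\beta^\alpha)=1$ by Kolmogorov's criterion. Fernique's theorem [Fe70] states that, for a measurable seminorm $N$ which is almost surely finite under a centered Gaussian measure, $e^{\lambda N^2}$ is integrable for some $\lambda>0$. This gives the first fact. For the second, some ball of radius $q_0/\sqrt2$ has positive measure by separability, and $(x-x')/\sqrt2$ has law $\gamma$ when $x,x'$ are independent with law $\gamma$.

The configuration space is the Polish space $\Omega:=[C_\beta]^{\Z}$ with the product topology. The Borel set $\Omega_t$ of \emph{tempered configurations} consists of those $\omega$ for which
\begin{align*}
h(\omega_k)&=O\big((1+|k|)^p\big)\ \text{ for some }p&&\text{in case (s)},\\
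h(\omega_k)&=O\big(e^{\delta|k|}\big)\ \text{ for every }\delta>0&&\text{in case (e)}.
\end{align*}
These are the sets $\Omega^R_{(s)t}$ and $\Omega^R_{(e)t}$ of [AKPR06]. For $\Lambda\Subset\Z$ and $\omega\in\Omega_t$ let
\begin{equation}
H_\Lambda(\omega):=\sum_{k\in\Lambda}\int_{S_\beta}V_k(\omega_k(\tau))\,d\tau+\sum_{X\cap\Lambda\ne\emptyset}\int_{S_\beta}W_X(\omega_X(\tau))\,d\tau. \tag{2.3}
\end{equation}
The series converges absolutely, because $(\mathbf A_1)$ and $(\mathbf A_2)$ give
\begin{equation}
\sum_{X\ni k}\int_{S_\beta}|W_X(\omega_X)|\,d\tau\le\sum_{X\ni k}I_X\Big(\beta+\sum_{j\in X}h(\omega_j)\Big)\le\beta\|I\|+\sum_jI_{kj}h(\omega_j)<\infty. \tag{2.4}
\end{equation}
Sum (2.4) over $k\in\Lambda$. Since $I$ is symmetric and $A\ge\|I\|$, the terms with $j\in\Lambda$ are absorbed by the lower bound in $(\mathbf A_3)$. Hence
\begin{equation}
H_\Lambda(\omega)\ge-\beta(B+\|I\|)|\Lambda|-\sum_{k\in\Lambda}\sum_{j\notin\Lambda}I_{kj}h(\omega_j). \tag{2.5}
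\end{equation}
For $\xi\in\Omega_t$ we can therefore define a probability measure $\pi_\Lambda(d\omega|\xi)$ on $\Omega_t$ by
\begin{equation}
\pi_\Lambda f(\xi)=\int f(\omega)\,\pi_\Lambda(d\omega|\xi):=\frac1{Z_\Lambda(\xi)}\int\big(fe^{-H_\Lambda}\big)(\omega_\Lambda,\xi_{\Lambda^c})\prod_{k\in\Lambda}\gamma(d\omega_k). \tag{2.6}
\end{equation}
The normalizing factor $Z_\Lambda(\xi)\in(0,\infty)$ depends only on $\xi_{\Lambda^c}$. For $\xi\notin\Omega_t$ we put $\pi_\Lambda(\cdot|\xi):=0$. If $\Lambda\subseteq\Lambda'$, then $H_{\Lambda'}-H_\Lambda$ does not depend on $\omega_\Lambda$, so Fubini's theorem gives the consistency relation $\pi_{\Lambda'}\pi_\Lambda=\pi_{\Lambda'}$.

\head{Definition 2.1.} \emph{The set $\Gt$ of tempered Euclidean Gibbs measures consists of the probability measures $\mu$ on $\Omega$ such that $\mu(\Omega_t)=1$ and $\mu\pi_\Lambda=\mu$ for all $\Lambda\Subset\Z$.}

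\subsection{Formulation of the main results}

The following statements hold for all $\mathfrak m,a,\beta>0$, and in both cases (s) and (e) unless a case is named.

\head{Main Theorem I} (Existence)\textbf{.} \emph{$\Gt\ne\emptyset$. More precisely, let $\sup_k|\xi_k|_\alpha<\infty$ for some $\alpha\in(0,1/2)$, and let $\Lambda_n\nearrow\Z$. Then the sequence $\pi_{\Lambda_n}(\cdot|\xi)$ is weakly relatively compact, and all its limit points belong to $\Gt$.}

\head{Main Theorem II} (A Priori Estimates)\textbf{.} \emph{For all $Q\ge1$ and $\alpha\in[0,1/2)$,}
\begin{equation}
\sup_{\mu\in\Gt}\ \sup_{k\in\Z}\int|\omega_k|_\alpha^Q\,\mu(d\omega)<\infty. \tag{2.7}
\end{equation}
\emph{In particular, every $\mu\in\Gt$ is carried by $\bigcap_{0\le\alpha<1/2}[C_\beta^\alpha]^{\Z}$.}

\medskip
Let $\mathcal C^\alpha_{-p}$ be the Banach space of configurations with $\sum_k(1+|k|)^{-p}|\omega_k|_\alpha^2<\infty$.

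\head{Corollary of Theorem II.} \emph{Let $\alpha\in[0,1/2)$ and $p>d$. Every $\mu\in\Gt$ is carried by $\mathcal C^\alpha_{-p}$. The set $\Gt$ is compact for the weak convergence of measures on each of the spaces $\Omega$, $[C_\beta^\alpha]^{\Z}$ and $\mathcal C^\alpha_{-p}$.}

\head{Main Theorem III} (Estimates Uniform in the Volume)\textbf{.} \emph{Let $Q\ge1$ and $\alpha\in[0,1/2)$.}

\textbf{(i)} \emph{If $\sup_k|\xi_k|_\alpha<\infty$, then}
\begin{equation}
\sup_{\Lambda\Subset\Z}\ \sup_{k\in\Z}\int|\omega_k|_\alpha^Q\,\pi_\Lambda(d\omega|\xi)<\infty. \tag{2.8}
\end{equation}

\textbf{(ii)} \emph{In case} (e)\emph{, for all $\xi\in\Omega_t$ and $\delta>0$,}
\begin{equation}
\sup_{\Lambda\Subset\Z}\ \sum_{k\in\Lambda}e^{-\delta|k|}\int|\omega_k|_\alpha^Q\,\pi_\Lambda(d\omega|\xi)<\infty. \tag{2.9}
\end{equation}

\textbf{(iii)} \emph{In case} (s)\emph{, let $\xi\in\Omega_t$, and let $p>d$ be such that $\sum_k(1+|k|)^{-p}h(\xi_k)^{2/R}<\infty$. Then for all $p'>d+pRQ/4$,}
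\begin{equation}
\sup_{\Lambda\Subset\Z}\ \sum_{k\in\Lambda}(1+|k|)^{-p'}\int|\omega_k|_\alpha^Q\,\pi_\Lambda(d\omega|\xi)<\infty. \tag{2.10}
\end{equation}

\head{Remark 2.2.} Estimates (2.7)--(2.10) are (2.18), (2.19), (2.20) and (5.28) of [AKPR06], where the last one is stated for $p'>d+pRQ$. In case (s), that paper also requires of a tempered measure that one exponent $p$ serve for almost all $\omega$. By the Corollary this is automatic, so the two definitions of $\Gt$ agree.

\subsection{Particular models and the general model}

We check that $(\mathbf A_1)$--$(\mathbf A_3)$ hold for every system treated in [AKPR06].

\head{Models I--III.} These have pair potentials with $|W_{\{k,j\}}(q,q')|\le J_{kj}(1+|q|^R+|q'|^R)$, and
\[
K_V^{-1}|q|^P-C_V\le V_k(q)\le K_V|q|^P+C_V\qquad\text{for some }P>R.
\]
So $(\mathbf A_1)$ holds with $I_{\{k,j\}}=J_{kj}$, and $(\mathbf A_3)$ holds with $A$ as large as we like. Model I (harmonic coupling, $R=2$) and Model II couple nearest neighbours only and fall under (e). The two decay conditions on $J_{kj}$ allowed in Model III are (s) and (e).

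\head{The general model.} The hypotheses of [AKPR06, Definition 3.2] include the bounds
\begin{gather}
|W_X(q)|\le J_X\Big(1+\sum_{j\in X}|q_j|\Big)^R, \tag{2.11}\\
\|\mathbf J\|_p:=\sum_{M\ge2}M^R\sup_k\sum_{X\ni k,\ |X|=M}J_X\Big(1+\sum_{j\in X}|k-j|\Big)^p<\infty\qquad(p\ge0), \tag{2.12}\\
|V_k'(q)|\le K_1\,qV_k'(q)+L_1,\qquad |q|^R\le K_3\,qV_k'(q)+L_3, \tag{2.13}
\end{gather}
with positive constants independent of $k$ and with $K_3$ small. The explicit smallness condition, (7.74) in that paper, is $3R\,2^RK_3\|\mathbf J\|_0<1$. A weaker one is enough here.

\head{Lemma 2.3.} \emph{Assume (2.11)--(2.13) and $2R(3/2)^{R-1}K_3\|\mathbf J\|_0<1$. Normalize $V_k(0)=0$, which does not change (2.6). Then $(\mathbf A_1)$--$(\mathbf A_3)$ hold, in case} (s).

\head{Proof:} By convexity, (2.11) gives $(\mathbf A_1)$ with $I_X:=(|X|+1)^{R-1}J_X$. Since $|X|+1\le\frac32|X|$,
\[
\sum_jI_{kj}(1+|k-j|)^p=\sum_{X\ni k}I_X\sum_{j\in X}(1+|k-j|)^p\le(3/2)^{R-1}\|\mathbf J\|_p .
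\]
This proves (s), and for $p=0$ it shows that $2\|I\|<1/(RK_3)$. Put $q_0:=1/(2K_1)$. On $[-q_0,q_0]$ the first bound in (2.13) gives $|V_k'|\le2L_1$, hence $|V_k|\le2L_1q_0$. For $|q|\ge q_0$ the second bound gives
\[
V_k(q)\ge-2L_1q_0+K_3^{-1}\int_{q_0}^{|q|}\big(s^{R-1}-L_3s^{-1}\big)\,ds .
\]
So $(\mathbf A_3)$ holds with any $A$ strictly between $2\|I\|$ and $1/(RK_3)$. \done

\subsection{Comments on Main Theorems I--III}

\subsubsection{Known results and methods}

\begin{description}
\item[(i) Superstability estimates.] This method goes back to [Ru76, LP76] and was carried over to quantum systems in [PY94]. For real spins with pair interactions on general graphs, bounds of this type have recently been proved by an exploration argument and comparison with a branching process [PV26].

\item[(ii) Dobrushin's criterion.] Here a one-site bound on conditional expectations yields linear inequalities for moments in finite volume [Do70]. For classical unbounded spins see [COPP78, BH-K82].

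\item[(iii) Integration by parts.] This is the method of [AKPR04, AKPR06]. The Gibbs measures are characterized by their logarithmic derivatives, Lyapunov functionals control the integral norms of the loops, and a separate argument with the Green function controls the H\"older norms. It also gives results on abstract symmetrizing measures, which we neither use nor reprove.

\item[(iv) One-site exponential bounds.] This method of [KP07] is the closest to ours. It was given for bilinear pair interactions; see [Pa06] for superquadratic pair potentials, and [Pa07, AKKR09] for systematic accounts. It has four steps:
(a) an exponential bound for the one-site kernels;
(b) integration of this bound against $\pi_\Lambda(\cdot|\xi)$, followed by a convexity inequality which gives a closed system for the logarithms of the exponential moments;
(c) solution of this system by summation against weights centered at each site;
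(d) transfer of the result to $\mu\in\Gt$ by truncation, the limit $\Lambda\nearrow\Z$ and Fatou's lemma.
\end{description}

\subsubsection{Comparison with the present proof}

We keep step (a). Lemma 4.2 below is a many-particle form of [KP07, Lemma 4.1], and the idea of putting a H\"older norm and an integral norm in the same exponent comes from there. Steps (b)--(d) are replaced by the few lines that prove Theorem 4.1. There is no system of moment inequalities, no moment has to be known finite beforehand, and Theorem II is proved without any thermodynamic limit.

The other ingredients are familiar. Weights flattened by a small parameter, as in Lemma 3.1, are used in both [AKPR06] and [KP07]; here they do not enter the constant in (2.7). Lemma 3.2 is the usual compactness argument. The series $\sum_nT^n$ is standard in Dobrushin's comparison technique [F\"o82], where it acts on deterministic quantities. What we believe to be new is its application, configuration by configuration, to the excesses.

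\section{Proof of Main Theorems I--III under Hypothesis $(\mathbf H)$}

Nonnegative matrices act on sequences with values in $[0,\infty]$, and inequalities between sequences are meant coordinatewise. Put
\begin{equation}
T:=\frac2A\,I,\qquad\theta:=\frac{2\|I\|}A<1,\qquad G:=\sum_{n\ge0}T^n. \tag{3.1}
\end{equation}
The row sums of $T$ are at most $\theta$, so those of $G$ are at most $1/(1-\theta)$. The following statement is proved in Section 4.

\begin{description}
\item[$(\mathbf H)$] \emph{For all $\alpha\in[0,1/2)$ and $Q\ge1$ there is $C<\infty$ with the following property. Let either $\Lambda\Subset\Z$, $\xi\in\Omega_t$ and $\nu=\pi_\Lambda(\cdot|\xi)$, or $\Lambda=\Z$ and $\nu\in\Gt$. Then}
\begin{equation}
\Big(\int|\omega_k|_\alpha^{2Q}\,d\nu\Big)^{1/Q}\le C\Big(1+\sum_{j\notin\Lambda}G_{kj}h(\xi_j)\Big),\qquad k\in\Lambda. \tag{3.2}
\end{equation}
\end{description}

\subsection{Moment estimates}

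\head{Proof of Theorem II:} Take $\Lambda=\Z$ in $(\mathbf H)$. The sum in (3.2) is then empty. \done

The boundary term in (3.2) is controlled by a deterministic lemma, which does not depend on $(\mathbf H)$.

\head{Lemma 3.1.} \emph{In case} (s) \emph{let $g_k=(1+|k|)^p$ with $p\ge1$. In case} (e) \emph{let $g_k=e^{\delta|k|}$ with $\delta>0$ small enough. If $0\le b_k=O(g_k)$, then $(Gb)_k=O(g_k)$. In particular,}
\begin{equation}
\sum_jG_{kj}h(\omega_j)<\infty\qquad\text{\emph{for all }}\omega\in\Omega_t,\ k\in\Z. \tag{3.3}
\end{equation}

\head{Proof:} Let $\psi(s):=(1+s)^p$ in case (s) and $\psi(s):=e^{\delta_0s}$ in case (e). On $[0,\infty)$ this function is increasing and convex, with $\psi(0)=1$ and $\psi(s+s')\le\psi(s)\psi(s')$. For $0<\varepsilon\le1$ the weight $w_k:=\psi(\varepsilon|k|)$ therefore satisfies
\[
w_j\le\psi(\varepsilon|k-j|)\,w_k\le\big(1+\varepsilon\psi(|k-j|)\big)w_k .
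\]
Hence $Tw\le\theta_\varepsilon w$, where $\theta_\varepsilon:=\theta+\varepsilon\sup_k\sum_jT_{kj}\psi(|k-j|)$. By $(\mathbf A_2)$ we have $\theta_\varepsilon<1$ for all small $\varepsilon$, and then $Gw\le w/(1-\theta_\varepsilon)$. It remains to note that $\varepsilon^pg\le w\le g$ in case (s), and that $w=g$ for $\delta=\varepsilon\delta_0$ in case (e). \done

\head{Proof of Theorem III:} In all three parts $\xi\in\Omega_t$. Put $b_j:=h(\xi_j)$. By (3.2) and the Cauchy--Schwarz inequality,
\[
\int|\omega_k|_\alpha^Q\,\pi_\Lambda(d\omega|\xi)\le C^{Q/2}\big(1+(Gb)_k\big)^{Q/2},\qquad k\in\Lambda,
\]
and the right side does not depend on $\Lambda$.

\textbf{(i)} The sequence $b$ is bounded, hence so is $Gb$. For $k\notin\Lambda$ we have $\omega_k=\xi_k$ almost surely.

\textbf{(ii)} By Lemma 3.1, $(Gb)_k=O(e^{\delta'|k|})$ for all small $\delta'>0$. Take $\delta'<2\delta/Q$.

\textbf{(iii)} Here $b_k=O((1+|k|)^{pR/2})$. By Lemma 3.1 the right side above is $O((1+|k|)^{pRQ/4})$, which is summable against $(1+|k|)^{-p'}$. \done

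\subsection{Existence and compactness}

Given $\sigma\in(0,1/2)$ and $\eta>0$, let
\[
\mathcal K_m:=\big\{\omega\in\Omega:\ |\omega_k|_\sigma\le m(1+|k|)^\eta\text{ for all }k\big\},\qquad m\in\mathbb N .
\]
These sets lie in $\Omega_t$. They are compact in $\Omega$ by the theorems of Arzel\`a--Ascoli and Tychonoff.

\head{Lemma 3.2.} \emph{Let $\nu_n$ be probability measures on $\Omega$ such that $\sup_{n,k}\int|\omega_k|_\sigma^Q\,d\nu_n<\infty$ for all $Q\ge1$. Suppose that, for each $\Lambda\Subset\Z$, we have $\nu_n\pi_\Lambda=\nu_n$ for all large $n$. Then $(\nu_n)$ is weakly relatively compact. If a subsequence converges to $\mu$, then $\mu\in\Gt$, and along this subsequence}
\begin{equation}
\int F\,d\nu_n\to\int F\,d\mu \tag{3.4}
\end{equation}
\emph{for every bounded Borel function $F$ whose restriction to each $\mathcal K_m$ is continuous.}

\head{Proof:} Take $Q\ge1$ with $\eta Q>d$. Chebyshev's inequality gives
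\begin{equation}
\sup_n\nu_n(\Omega\setminus\mathcal K_m)\le\mathrm{const}\cdot m^{-Q}\sum_k(1+|k|)^{-\eta Q}=:\varepsilon_m\to0 . \tag{3.5}
\end{equation}
Relative compactness follows from Prokhorov's theorem. Let $\nu_n\to\mu$ along a subsequence. As $\mathcal K_m$ is closed, $\mu(\Omega\setminus\mathcal K_m)\le\varepsilon_m$, and so $\mu(\Omega_t)=1$. By Tietze's theorem, $F$ agrees on $\mathcal K_m$ with a continuous function on $\Omega$ bounded by $\sup|F|$. Replacing $F$ by this function changes each integral in (3.4) by at most $2\varepsilon_m\sup|F|$. This proves (3.4).

Now let $f\in C_b(\Omega)$ and $\Lambda\Subset\Z$, and let $\xi$ vary in $\mathcal K_m$, so that $h(\xi_j)\le\beta m^R(1+|j|)^{\eta R}$. For fixed $\omega_\Lambda$, the terms of the series $H_\Lambda(\omega_\Lambda,\xi_{\Lambda^c})$ are continuous in $\xi$, and by (2.4) they have a summable majorant independent of $\xi$. So this series is continuous in $\xi\in\mathcal K_m$. By (2.5), $e^{-H_\Lambda}$ is bounded uniformly in $\omega_\Lambda$ and $\xi\in\mathcal K_m$. Dominated convergence in the numerator and the denominator of (2.6) shows that $\pi_\Lambda f$ is continuous on $\mathcal K_m$. By (3.4) we may thus pass to the limit in $\int\pi_\Lambda f\,d\nu_n=\int f\,d\nu_n$. This gives $\mu\pi_\Lambda=\mu$. \done

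\head{Proof of Theorem I:} Apply Lemma 3.2 with $\sigma=\alpha$, $\eta=1$ and $\nu_n=\pi_{\Lambda_n}(\cdot|\xi)$. Its assumptions hold by (2.8) and consistency. The choice $\xi=0$ shows that $\Gt\ne\emptyset$. \done

\head{Proof of the Corollary:} Choose $\sigma\in(\alpha,1/2)$ and $0<\eta<(p-d)/2$. By (2.7), Lemma 3.2 applies to every sequence in $\Gt$. So $\Gt$ is compact for the metrizable topology of weak convergence on $\Omega$. By (3.5), each $\mu\in\Gt$ is carried by $\bigcup_m\mathcal K_m\subset\mathcal C^\alpha_{-p}$.

The topologies of $\Omega$ and $\mathcal C^\alpha_{-p}$ agree on each $\mathcal K_m$. This follows from the elementary inequality $|x|_\alpha\le3|x|_\sigma^{\alpha/\sigma}|x|_\infty^{1-\alpha/\sigma}$ and dominated convergence in the sum over $k$. Thus each $\mu\in\Gt$ is a Borel measure on $\mathcal C^\alpha_{-p}$, and (3.4) applies to every $F\in C_b(\mathcal C^\alpha_{-p})$, set equal to zero outside $\bigcup_m\mathcal K_m$. So on $\Gt$ weak convergence on $\Omega$ implies weak convergence on $\mathcal C^\alpha_{-p}$, and compactness carries over. Finally, $\mathcal C^\alpha_{-p}$ embeds continuously in $[C_\beta^\alpha]^{\Z}$. \done

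\bigskip
\begin{center}{\Large Part II: Abstract setting}\end{center}

\section{Random sequences with exponentially integrable excess}

\subsection{The main estimate}

In this subsection $T$ is any nonnegative matrix over a countable set $\mathbb L$, with row sums at most $\theta<1$, and $G:=\sum_{n\ge0}T^n$. We write $\|\cdot\|_Q$ for the $L^Q$-norm on a given probability space.

\head{Theorem 4.1.} \emph{Let $0\le u_j\le v_j\le\infty$, $j\in\mathbb L$, be random variables such that almost surely $(Gu)_k<\infty$ for all $k$. Let $\Lambda\subseteq\mathbb L$, and suppose that for some constants $D$ and $b_j$}
\[
E\exp\{v_j-(Tu)_j\}\le D\quad(j\in\Lambda),\qquad v_j\le b_j\ \text{ a.s.}\quad(j\notin\Lambda).
\]
\emph{Then for all $k\in\mathbb L$ and $Q\ge1$}
\begin{equation}
\|v_k\|_Q\le\frac{QD^{1/Q}}{1-\theta}+\sum_{j\notin\Lambda}G_{kj}b_j . \tag{4.1}
\end{equation}

\head{Proof:} Almost surely the series $Gu$ converges, so $Tu$ is finite and $T^nu\to0$ coordinatewise. Put $r_j:=(v_j-(Tu)_j)^+$. Then $u\le v\le r+Tu$. Substituting this inequality into itself gives $v\le r+Tr+\dots+T^{n-1}r+T^nu$, and letting $n\to\infty$ we obtain
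\begin{equation}
v_k\le\sum_jG_{kj}\,r_j\qquad\text{a.s.} \tag{4.2}
\end{equation}
For $j\in\Lambda$ the inequality $s^+\le Qe^{s/Q}$ gives $\|r_j\|_Q\le QD^{1/Q}$. For $j\notin\Lambda$ we have $r_j\le v_j\le b_j$. Now apply Minkowski's inequality to (4.2) and use $\sum_jG_{kj}\le1/(1-\theta)$. \done

\subsection{Application to Euclidean Gibbs states: proof of Hypothesis $(\mathbf H)$}

Return to the matrix $T$ of (3.1). Fix $\alpha\in[0,1/2)$, take $\lambda$ from (2.2), and put
\[
u_j(\omega):=A\,h(\omega_j),\qquad\text{so that}\qquad(Tu)_j=2\sum_iI_{ji}h(\omega_i).
\]

\head{Lemma 4.2} (One-Site Bound; cf. [KP07, Lemma 4.1])\textbf{.} \emph{There is $D<\infty$ such that, for all $j\in\Z$ and $\xi\in\Omega_t$,}
\begin{equation}
\int\exp\big\{\lambda|\omega_j|_\alpha^2+u_j(\omega)-(Tu)_j(\omega)\big\}\,\pi_{\{j\}}(d\omega|\xi)\le D . \tag{4.3}
\end{equation}

\head{Proof:} Let $c:=\beta B+\beta\|I\|(1+q_0^R)$, and let $\omega$ agree with $\xi$ outside $j$. By (2.4) and $(\mathbf A_3)$,
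\begin{align*}
H_{\{j\}}(\omega)&\ge u_j(\omega)-\tfrac12(Tu)_j(\omega)-c&&\text{for all }\omega_j,\\
H_{\{j\}}(\omega)&\le\sum\nolimits_{i\ne j}I_{ji}h(\xi_i)+c&&\text{if }|\omega_j|_\infty\le q_0 .
\end{align*}
The second line gives $Z_{\{j\}}(\xi)\ge\gamma(|x|_\infty\le q_0)\exp\{-\sum_{i\ne j}I_{ji}h(\xi_i)-c\}$. The sum in this exponent is at most $\frac12(Tu)_j(\omega)$ for every $\omega_j$. Together with the first line this yields
\[
\frac{e^{-H_{\{j\}}(\omega)}}{Z_{\{j\}}(\xi)}\le\frac{e^{2c}}{\gamma(|x|_\infty\le q_0)}\,\exp\{-u_j(\omega)+(Tu)_j(\omega)\}.
\]
Therefore (4.3) holds with
\[
D:=\frac{e^{2c}}{\gamma(|x|_\infty\le q_0)}\int e^{\lambda|x|_\alpha^2}\,\gamma(dx),
\]
which is finite by (2.2). \done

\head{Theorem 4.3.} \emph{Hypothesis $(\mathbf H)$ holds under $(\mathbf A_1)$--$(\mathbf A_3)$.}

\head{Proof:} Let $\Lambda$ and $\nu$ be as in $(\mathbf H)$. On the probability space $(\Omega,\nu)$ put
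\[
v_j:=u_j+\lambda|\omega_j|_\alpha^2\quad(j\in\Lambda),\qquad v_j:=u_j\quad(j\notin\Lambda).
\]
Since $\nu(\Omega_t)=1$, (3.3) shows that $Gu$ is almost surely finite. For $j\in\Lambda$ we have $\nu\pi_{\{j\}}=\nu$, by consistency or by Definition 2.1. So Lemma 4.2 gives $\int\exp\{v_j-(Tu)_j\}\,d\nu\le D$. For $j\notin\Lambda$ we have $v_j=Ah(\xi_j)$ almost surely. Theorem 4.1 now gives, for $k\in\Lambda$,
\[
\lambda\Big(\int|\omega_k|_\alpha^{2Q}\,d\nu\Big)^{1/Q}\le\frac{QD^{1/Q}}{1-\theta}+A\sum_{j\notin\Lambda}G_{kj}h(\xi_j).
\]
This is (3.2), and the proof of Main Theorems I--III is complete. \done

\head{Remark 4.4.} Inequality (4.2) also gives an exponential bound of the kind proved in [KP07]. Let $\Lambda=\Z$ and $\nu=\mu\in\Gt$. The numbers $(1-\theta)G_{kj}$ have sum at most $1$ over $j$, so by convexity $e^{(1-\theta)v_k}-1\le(1-\theta)\sum_jG_{kj}(e^{r_j}-1)$. As $\int(e^{r_j}-1)\,d\mu\le D$, we get
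\[
\int\exp\Big\{(1-\theta)\big(Ah(\omega_k)+\lambda|\omega_k|_\alpha^2\big)\Big\}\,\mu(d\omega)\le1+D\qquad(\mu\in\Gt,\ k\in\Z).
\]
The constants depend on the potentials $W_X$ only through $R$ and $\|I\|$.

\end{document}
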